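\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\B}{\mathscr B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\Dt}{\mathsf D_t}
\newcommand{\s}{{\rm s}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The Transition Problem for a Self-Propelled Body\\ of Arbitrary Shape in a Viscous Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
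\maketitle

\begin{abstract}
A rigid body swims freely in an unbounded Navier--Stokes liquid by means of a tangential velocity on its surface. This stroke varies arbitrarily up to time $t=1$ and is time-independent afterwards. We prove that, if the final stroke is small, it sustains exactly one steady state, and that this state is the limit of {\em every} weak solution of finite energy. There is no symmetry assumption on the body, and no restriction on the size of the initial state or of the transient. The translational and angular velocities converge at the rate $t^{-3/4}$, and the body acquires a definite direction of travel.
\end{abstract}
\noindent{\small{\bf Mathematics Subject Classification.} 35Q30, 76D05, 74F10, 35B40.}\smallskip\par
\noindent{\small{\bf Keywords.} Navier--Stokes equations, self-propelled body, transition problem, attainability, global stability, weak solutions.}

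\section{Introduction}

Finn's starting problem \cite{Finn} asks whether the flow around a body that is accelerated from rest to a constant velocity settles down to the corresponding steady flow. For small velocities in three dimensions it was solved by Galdi, Heywood and Shibata \cite{GHS}. Later work has allowed weak solutions with large data \cite{HM,Palma} and rotation \cite{Ta}. Galdi and Hishida \cite{GH} studied the transition problem, where the initial state is itself a steady flow. They connect a slow translation to an arbitrary slow rigid motion. In all these papers the body is towed: its velocity is given, and only the liquid has to reach a steady state.

A body that moves by its own means cannot prescribe its velocity. It prescribes a velocity distribution on its surface, which we call the {\em stroke}, and its motion is then determined by Newton's laws. The steady states of this problem exist for every shape, by Galdi's work \cite{G99,G02}. Hishida, Silvestre and Takahashi \cite{HST} showed that every slow rigid motion is sustained by a suitable tangential stroke, and that the flow has finite kinetic energy. Whether these states are actually reached is known only in special cases. Silvestre proved attainability in the Stokes approximation \cite{Si2} and, for the full equations, for symmetric bodies in translational motion \cite{Si1}. Hishida \cite{Hi24} proved stability under small perturbations when the body is a ball. For a body of general shape, the large-time results we are aware of concern the return to rest \cite{G23,MP}; see also \cite{EMT,HJ}.

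The obstruction is that the angular velocity $\omega$ is an unknown. In the frame of the body, the equation for the deviation from a steady state $(v_\s,\xi_\s,\omega_\s)$ contains the term
\begin{equation}\label{bad}
\big((\omega-\omega_\s)\times x\big)\cdot\nabla v_\s .
\end{equation}
To absorb it in the viscous dissipation one would like $|x|v_\s$ to be square integrable. But a swimmer acts on the liquid as a force dipole, whose field decays only like $|x|^{-2}$, and more slowly in the wake. Semigroup methods face, in addition, the unbounded coefficient of the same term acting on the perturbation. The term is absent for a ball and for symmetric translations. One of the same kind marks the limit of the method of \cite{GH}; see Remark~4.1 there.

In this paper we solve the transition problem for a self-propelled body of arbitrary shape and mass distribution, and we do so globally. If the final stroke is small, every weak solution of finite energy converges to one and the same steady state, whatever happened before the stroke became constant (Theorem~\ref{main}). To our knowledge, even local stability and attainability from rest were open for a general shape.

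The term \eqref{bad} arises because a comparison with $v_\s$ makes the whole wake turn whenever the body turns. We therefore use another comparison flow. Away from the body, $v_\s$ is produced by a distribution of forces, attached to the body, with zero resultant. We let these forces travel along the {\em actual} path of the body in a liquid that fills the whole space. The resulting flow has three useful properties.
\begin{enumerate}
\item Its energy stays small for every path, however irregular.
\item Its deviation from $v_\s$, {\em measured by the gradient}, depends on the path through a memory kernel of size $\ep t^{-5/4}$, where $\ep$ is the size of the stroke. This rests on the bound $|x|v_\s\in L^6$, which we prove uniformly over all slow screw motions.
\item Its difference from the true solution obeys an energy inequality that is forced only by this gradient. The undifferentiated velocity drops out, because a uniform stream carries a free body along with it.
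\end{enumerate}
The kernel is integrable and small, so the loop closes for data of any size. The other tools are classical: the formulation of the coupled problem on one function space \cite{Serre}, the relative energy inequality, and Schonbek's Fourier splitting \cite{Sch}.

Section~\ref{form} formulates the problem, and Section~\ref{result} states the theorem. Section~\ref{pre} constructs weak solutions and the steady state. Section~\ref{proof} contains the proof of convergence.

\section{Formulation of the Problem}\label{form}

Let the body $\B$ be the closure of a bounded Lipschitz domain in $\R^3$, with connected complement $\Omega$. We choose units in which the density and viscosity of the liquid equal $1$ and $\B\subset B_1$, where $B_R=\{|x|<R\}$. The function $\rho$ equals $1$ in $\Omega$ and the density of the body in $\B$; both $\rho$ and $1/\rho$ are bounded. We work in a frame attached to the body, with origin at its center of mass. Let $m$ be its mass, $I$ its inertia tensor, and
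\[
V(x,t)=\xi(t)+\omega(t)\times x
\]
its velocity. The unknowns $v,p,\xi,\omega$ obey (see \cite{G02})
\begin{equation}\label{sys}
\begin{gathered}
\partial_tv+(v-V)\cdot\nabla v+\omega\times v=\Delta v-\nabla p,\qquad \Div v=0\qquad\text{in }\Omega,\\
v=V+v_*\quad\text{on }\partial\Omega,\qquad v\to0\quad\text{as }|x|\to\infty,\\
m(\dot\xi+\omega\times\xi)=-\int_{\partial\Omega}\mathbb Tn,\qquad
I\dot\omega+\omega\times I\omega=-\int_{\partial\Omega}x\times\mathbb Tn .
\end{gathered}
\end{equation}
Here $\mathbb T=2Dv-p\,{\rm Id}$, $Dv$ is the symmetric part of $\nabla v$, and $n$ is the outer normal of $\Omega$. The stroke $v_*$ is given and satisfies
\begin{equation}\label{stroke}
v_*\in W^{1,\infty}(0,\infty;H^{1/2}(\partial\Omega)),\qquad v_*\cdot n=0,\qquad v_*(t)=v_*^\infty\quad\text{for }t\ge1 .
\end{equation}
The orientation $Q(t)\in SO(3)$ and the position $X(t)$ of the body in the inertial frame are found from
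\begin{equation}\label{path}
\dot Q=Q\,\widehat\omega,\qquad \dot X=Q\xi,\qquad\text{where }\widehat\omega x=\omega\times x .
\end{equation}

The transition problem is to decide whether a solution that starts from the steady state of one stroke tends to the steady state of $v_*^\infty$. The starting problem is the case in which body and liquid are initially at rest. We shall allow any initial state of finite energy.

\section{Statement of the main result}\label{result}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $(\cdot,\cdot)$ for the integral of a scalar product over $\R^3$. We put $(u,\phi)_\rho=(\rho u,\phi)$, $\|u\|_\rho^2=(u,u)_\rho$ and $[F]_s^t=F(t)-F(s)$. The space of solenoidal fields in $L^2(\R^3)$ is $L^2_\sigma$, and $\PP$ is the Helmholtz projection in $\R^3$. Our convention is $\Div(a\otimes c)=c\cdot\nabla a$ for solenoidal $c$. Unless stated otherwise, constants $C$ depend only on $\B$ and $\rho$.

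Let
\[
\cV=\{u\in H^1(\R^3):\ \Div u=0,\ \ Du=0\text{ in }\B\},
\]
and let $\cH$ be its closure in $L^2(\R^3)$. The elements of $\cH$ are rigid fields on $\B$. For a rigid field $Y=\xi_Y+\omega_Y\times x$ we set $|Y|=|\xi_Y|+|\omega_Y|$. If $u\in\cV$ equals $Y$ on $\B$, then
\begin{equation}\label{korn}
2\|Du\|_2^2=\|\nabla u\|_2^2,\qquad |Y|+\|u\|_{H^1(B_2)}+\|u\|_6\le C\|\nabla u\|_2 .
\end{equation}

A fixed linear operator extends $v_*$ to a solenoidal field $b\in H^1(\Omega)$, supported in $B_1$, with $\|b\|_{H^1(\Omega)}\le C\|v_*\|_{H^{1/2}}$; see \cite[Chapter III]{Gb}. We set $b=0$ and $v=V$ in $\B$. Thus $v=u+b$ with $u\in\cV$. Derivatives of $v$ and $b$ are always taken separately in $\Omega$ and in $\B$. With the material derivative
\[
\M\phi=\partial_t\phi+(v-V)\cdot\nabla\phi+\omega\times\phi ,
\]
multiplication of \eqref{sys} by elements of $\cV$ leads to the following notion.

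\begin{definition}\label{def-weak}
A field $v=u+b$, with $V=u|_\B$, is a {\em weak solution} if $u\in C_w([0,\infty);\cH)\cap L^2_{\rm loc}([0,\infty);\cV)$ and the following two conditions hold. For all $0\le s<t$ and all Lipschitz maps $\phi:[s,t]\to\cV$ with bounded support,
\begin{equation}\label{weak}
\big[(v,\phi)_\rho\big]_s^t=\int_s^t\big\{(v,\M\phi)_\rho-2(Dv,D\phi)\big\}.
\end{equation}
For $s=0$ and almost every $s>0$, and for all $t>s$,
\begin{equation}\label{energy}
\tfrac12\big[\|u\|_\rho^2\big]_s^t+\int_s^t\big\{(\M b,u)+2(Dv,Du)\big\}\le0 .
\end{equation}
\end{definition}

\begin{definition}\label{def-steady}
Let $b$ be the extension of $v_*^\infty$. A {\em steady state} is a field $v_\s=u_\s+b$, where $u_\s\in L^6(\R^3)$ is solenoidal, $\nabla u_\s\in L^2(\R^3)$ and $u_\s=V_\s=\xi_\s+\omega_\s\times x$ on $\B$, such that
\begin{gather}
(v_\s,\M_\s\phi)_\rho=2(Dv_\s,D\phi)\qquad\text{for all }\phi\in\cV\text{ with bounded support},\label{st1}\\
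(\M_\s b,u_\s)+2(Dv_\s,Du_\s)\le0 .\label{st2}
\end{gather}
Here $\M_\s\phi=(v_\s-V_\s)\cdot\nabla\phi+\omega_\s\times\phi$.
\end{definition}

\begin{theorem}\label{main}
There is $\ep_0=\ep_0(\B,\rho)>0$ such that the following holds for every stroke \eqref{stroke} with $\|v_*^\infty\|_{H^{1/2}(\partial\Omega)}\le\ep_0$.
\begin{enumerate}
\item There is exactly one steady state. It satisfies
\[
|V_\s|+\|v_\s\|_2+\|\nabla v_\s\|_2+\||x|v_\s\|_6\le C\|v_*^\infty\|_{H^{1/2}(\partial\Omega)} .
\]
\item For every $u_0\in\cH$ there is a weak solution with $u(0)=u_0$. As $t\to\infty$, every weak solution satisfies
\begin{gather}
\|v(t)-v_\s\|_2\to0,\label{conv1}\\
|\xi(t)-\xi_\s|+|\omega(t)-\omega_\s|+\|v(t)-v_\s\|_{L^2+L^\infty}=O(t^{-3/4}),\label{conv2}\\
\int_t^\infty|\omega(s)-\omega_\s|\,ds=O(t^{-1/4}).\label{conv3}
\end{gather}
\item For every weak solution there is $Q_\infty\in SO(3)$ such that
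\[
Q(t)=Q_\infty e^{t\widehat\omega_\s}+O(t^{-1/4}),\qquad X(t)=t\,Q_\infty\xi_\s^\parallel+O(t^{3/4}).
\]
Here $\xi_\s^\parallel$ is the component of $\xi_\s$ along $\omega_\s$, and $\xi_\s^\parallel=\xi_\s$ if $\omega_\s=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By item 1, the steady state of a small stroke is an admissible initial state. The theorem thus solves the starting problem, and the transition problem between any two such states. Both may rotate, about unrelated axes. The threshold $\ep_0$ does not depend on the initial state, on the size of $v_*(t)$ for $t<1$, or on how fast the stroke is changed.
\end{remark}

\begin{remark}
For a smooth body, \cite{HST} provides a small tangential stroke that sustains any prescribed small rigid velocity. Theorem~\ref{main} shows that this stroke drives every state of finite energy to the prescribed motion, without feedback.
\end{remark}

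\begin{remark}
The exponent in \eqref{conv2} is the $L^2$--$L^\infty$ rate of the heat equation. We do not claim uniqueness of weak solutions; the theorem applies to each of them. The result of \cite{Hi24} for a ball also covers time-dependent basic motions, which we do not treat.
\end{remark}

\begin{remark}
Two features of \eqref{sys} are essential to the proof. The body is impermeable, and no net external force acts on it. With a net force the steady flow decays only like $|x|^{-1}$, and our memory kernel ceases to be integrable.
\end{remark}

\section{Preparatory results}\label{pre}

For a rigid field $Y$ we define
\[
\cJ_Y\phi=Y\cdot\nabla\phi-\omega_Y\times\phi .
\]
This operator generates the action of a group of rigid motions on vector fields. It is skew-adjoint in $L^2$ and commutes with $\Delta$, $\curl$ and $\PP$. The operator $\Dt=\partial_t-\cJ_V$ is the time derivative in the inertial frame, and $\M=\Dt+v\cdot\nabla$.

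Fix a radial function $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_1}$. For $R\ge2$ let $\ch_R$ be its dilate, $\chi_R=\chi(\cdot/R)$. With $\mathsf A=\curl(-\Delta)^{-1}$ we define a solenoidal cut-off on $L^2_\sigma$ and compute its adjoint:
\begin{align*}
\Pi_Ru&=\curl(\chi_R\mathsf Au)=\chi_Ru+\nabla\chi_R\times\mathsf Au,\\
\Pi_R^*u&=\mathsf A(\chi_R\curl u)=\PP(\chi_Ru)-\mathsf A(\nabla\chi_R\times u).
\end{align*}
Both operators commute with rotations. By the Hardy and Sobolev inequalities they converge strongly to the identity in $L^2_\sigma$ and in $H^1\cap L^2_\sigma$, and
\begin{equation}\label{cut}
\|\nabla(\Pi_Ru-\chi_Ru)\|_2+\|\nabla(\Pi_R^*u-\chi_Ru)\|_2\le\frac CR\|u\|_2,\qquad
\|\Pi_R^*u\|_2\le C\|u\|_{L^2(B_{2R})}.
\end{equation}
Moreover, $\Pi_Ru=u$ in $B_R$.

Given a weak solution, we call $\phi$ {\em admissible} on $[s,t]$ if $\phi\in L^\infty(s,t;\cV)$ and $\Dt\phi\in L^\infty(s,t;L^2)$.

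\begin{lemma}\label{lem-test}
Identity \eqref{weak} holds for every admissible $\phi$. If $\psi$ is admissible too, or if $\psi=b$, then
\begin{equation}\label{product}
\big[(\psi,\phi)_\rho\big]_s^t=\int_s^t\big\{(\M\psi,\phi)_\rho+(\psi,\M\phi)_\rho\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ has bounded support. Then \eqref{weak} follows by mollification in time. Identity \eqref{product} holds because $v-V$ is solenoidal, tangent to $\partial\Omega$, and zero in $\B$. In general we apply both identities to $\Pi_R\phi$. Since $\Pi_R$ commutes with rotations,
\[
\Dt\Pi_R\phi=\Pi_R(\Dt\phi+\xi\cdot\nabla\phi)-\xi\cdot\nabla\Pi_R\phi\longrightarrow\Dt\phi\quad\text{in }L^2,
\]
boundedly in time. We may therefore let $R\to\infty$.
\end{proof}

Weak solutions for self-propelled bodies were constructed in \cite{Si1}. We need \eqref{energy} for almost every initial time, so we give a construction that provides it. For a fixed obstacle, compare \cite{MS}.

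\begin{lemma}\label{lem-ex}
For every stroke \eqref{stroke} and every $u_0\in\cH$ there is a weak solution with $u(0)=u_0$.
\end{lemma}

\begin{proof}
Let $A$ be the self-adjoint operator in $(\cH,(\cdot,\cdot)_\rho)$ defined by the form $(\nabla u,\nabla\phi)$ on $\cV$, and let $J_j=(1+A/j)^{-1}$. The operator $J_j$ maps $\cH$ into $\cV$ and is a contraction for both $\|\cdot\|_\rho$ and $\|\nabla\cdot\|_2$. It satisfies $\|J_ju-u\|_\rho\le j^{-1/2}\|\nabla u\|_2$. In the definition of $\M$ we replace $v$ by $J_ju+b$ and $V$ by $(J_ju)|_\B$. Uniformly in $j$,
\[
|(\M b,u)+2(Db,Du)|\le\tfrac12\|\nabla u\|_2^2+C(1+\|u\|_\rho^2),
\]
where, in this proof, $C$ may depend on the data and on a time horizon $T$. The Galerkin method thus gives solutions $u_j$ of the modified equation \eqref{weak}, bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$. Write $a_j=J_ju_j$ and $a_j|_\B=\xi_j+\omega_j\times x$. For fixed $j$, every term other than the time derivative and the one containing $\cJ_{\omega_j\times x}$ belongs to $L^2(0,T;\cV')$.

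Put $S_R=(1-\Pi_R)(1-\Pi_R^*)$. This operator is symmetric and commutes with rotations, and $S_Ru=0$ in $B_R$. We may test the equation with $S_Ru_j$. Indeed, $(1-\Pi_R^*)u_j$ solves an equation in the whole space, from which the rotation is removed by an isometry, and then the usual chain rule applies. We may also test with $(1-S_R)u_j$, by mollifying in time, because $|x|\nabla(1-S_R)$ is bounded from $\cV$ to $L^2$. The sum of the two identities is the modified \eqref{energy}, with equality. The first identity alone reads
\[
\frac12\frac d{dt}\|(1-\Pi_R^*)u_j\|_2^2=\big(u_j,(a_j-\xi_j)\cdot\nabla S_Ru_j\big)-(\nabla u_j,\nabla S_Ru_j).
\]
By \eqref{cut}, $\|\nabla(S_Ru-(1-\chi_R)^2u)\|_2\le CR^{-1}\|u\|_2$. After an integration by parts, the right-hand side is therefore at most $CR^{-1}(1+\|\nabla u_j\|_2^2)$. Hence
\begin{equation}\label{tight}
\sup_j\,\sup_{t\le T}\|(1-\Pi_R^*)u_j(t)\|_2\to0\qquad(R\to\infty).
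\end{equation}
By the standard compactness argument, a subsequence converges weakly in $\cH$ for every $t$, and strongly in $L^2(0,T;L^2(B_R))$ for all $R$ and $T$. By \eqref{tight} and the second bound in \eqref{cut}, it converges strongly in $L^2(0,T;\cH)$. A further subsequence converges strongly at almost every time. We can now pass to the limit in \eqref{weak} and \eqref{energy}.
\end{proof}

We turn to estimates in the whole space. Put $k(\tau)=\min\{\tau^{-3/4},\tau^{-5/4}\}$. For a tensor field $N$, a vector field $N_0$ and $F=\PP(\Div N+N_0)$, the $L^p$--$L^q$ estimates of the heat semigroup give
\begin{gather}
\|e^{\tau\Delta}\PP\Div N\|_{H^4\cap L^{7/4}}\le C\min\{\tau^{-1/2},\tau^{-8/7}\}\|N\|_{H^4\cap L^1},\label{heat1}\\
k(\tau)^{-1}\|\nabla e^{\tau\Delta}F\|_{W^{1,\infty}}+(1+\tau)^{3/4}\|e^{\tau\Delta}F\|_\infty\le C\big(\|N\|_{W^{2,6}}+\|N_0\|_{H^4}\big).\label{heat2}
\end{gather}
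We use the norms
\begin{align*}
\|u\|_\cX&=\|u\|_{H^4}+\sum_{j\le2}\||x|\nabla^ju\|_6,\\
\|N\|_\cY&=\|N\|_{H^4\cap W^{2,1}}+\sum_{j\le2}\||x|\nabla^jN\|_{L^{3/2}\cap L^6}.
\end{align*}
H\"older's inequality and the embedding $H^4\subset W^{2,\infty}$ show that $\|u\otimes u'\|_\cY\le C\|u\|_\cX\|u'\|_\cX$.

In the next lemma it matters that the constant does not depend on $V_0$, since the steady velocity of the body is not known in advance.

\begin{lemma}\label{lem-helix}
For a rigid field $V_0$ with $|V_0|\le1$, let
\[
\mathcal SN=\int_0^\infty e^{\sigma\cJ_{V_0}}e^{\sigma\Delta}\PP\Div N\,d\sigma .
\]
Then $-(\cJ_{V_0}+\Delta)\mathcal SN=\PP\Div N$, and $\|\mathcal SN\|_\cX+\|\mathcal SN\|_{7/4}\le C\|N\|_\cY$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
The equation and the unweighted bounds follow from \eqref{heat1}. Let $\Gamma_y(\sigma)$ be the integral curve of $-V_0$ with $\Gamma_y(0)=y$. The kernel of $e^{\sigma\Delta}\PP\Div$ is bounded by a multiple of $\mathsf K_\sigma(x)=(|x|+\sqrt\sigma)^{-4}$; see \cite[Chapter 11]{LR}. Hence, for $j\le2$ and $N_j=|\nabla^jN|$,
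\begin{equation}\label{rep}
|\nabla^j\mathcal SN(x)|\le C\int_0^\infty\!\!\int_{\R^3}\mathsf K_\sigma\big(x-\Gamma_y(\sigma)\big)N_j(y)\,dy\,d\sigma .
\end{equation}

We first show that a helix which travels far cannot spend much time in a small ball. Let $d_y(T)=\max_{0\le\sigma\le T}|\Gamma_y(\sigma)-y|$. We claim that, for all $x$ and $r$,
\begin{equation}\label{occ}
d_y(T)\,\big|\{\sigma\in[0,T]:|\Gamma_y(\sigma)-x|\le r\}\big|\le CrT .
\end{equation}
In suitable Cartesian coordinates, $\Gamma_y(\sigma)=(a\cos\nu\sigma,a\sin\nu\sigma,c\sigma)$ with $a,\nu\ge0$. Then $d_y(T)\le|c|T+a\min\{2,\nu T\}$. The measure in \eqref{occ} is at most $2r/|c|$. It is also at most $Cr(1+\nu T)/(a\nu)$, because a circle meets a disc of radius $r$ in an arc of length at most $2\pi r$. These bounds give \eqref{occ}.

Since the flow of $-V_0$ is an isometry, $|\Gamma_y(\sigma)-\Gamma_0(\sigma)|=|y|$, and so $d_y\ge d_0-2|y|$. Also $d_0(T)\le T$. We now multiply \eqref{rep} by $|x|$ and estimate the norm in $L^6$.

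For $\sigma\le1$ we use $|x|\le|x-\Gamma_y(\sigma)|+|y|+1$. By Young's inequality, this range contributes at most
\[
C\int_0^1\big(\sigma^{-1/4}\|N_j\|_3+\sigma^{-1/2}\|(1+|y|)N_j\|_6\big)\,d\sigma .
\]
For $\sigma\in[T,2T]$, with $T=1,2,4,\dots$, we put $d=d_0(2T)$ and use
\[
|x|\le|x-\Gamma_y(\sigma)|+5|y|+d\,\mathbf 1_{\{d>4|y|\}} .
\]
Summed over $T$, the first two terms contribute at most
\[
C\int_1^\infty\sigma^{-5/4}\big(\|N_j\|_1+\||y|N_j\|_{3/2}\big)\,d\sigma .
\]
For the third, fix $y$ with $4|y|<d$, so that $d\le2d_y(2T)$, and consider
\[
\Lambda(x)=d\int_T^{2T}\mathsf K_\sigma\big(x-\Gamma_y(\sigma)\big)\,d\sigma .
\]
Since $d\le2T$, we have $\|\Lambda\|_1\le CT^{3/2}$. Applying \eqref{occ} with $r=2^i\sqrt T$ gives
\[
\|\Lambda\|_\infty\le C\sum_{i\ge0}(2^i\sqrt T)^{-3}\,T\le CT^{-1/2}.
\]
By interpolation, $\|\Lambda\|_6\le CT^{-1/6}$. This is summable over dyadic $T$, so the third term contributes at most $C\|N_j\|_1$.
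\end{proof}

From now on $\ep>0$ is a number with $\|v_*^\infty\|_{H^{1/2}}\le\ep\le\ep_0$, and $\ep_0\le1$ will be decreased finitely many times. The constants $C$ do not depend on $\ep$.

\begin{proposition}\label{prop-steady}
A steady state exists. Every steady state satisfies $|V_\s|+\|\nabla v_\s\|_2\le C\ep$ and coincides, outside $B_2$, with a field of the form $\bar v=U_\s+\PP\ell$, where $U_\s$ is solenoidal and
\begin{equation}\label{Us}
-\cJ_{V_\s}U_\s-\Delta U_\s=\PP\Div(G-\bar v\otimes\bar v)\qquad\text{in }\R^3 .
\end{equation}
The vector field $\ell$ and the tensor field $G$ belong to $C_0^\infty(B_2)$, and
\begin{equation}\label{stbound}
\|\ell\|_{H^4}+\|G\|_{H^4}+\|U_\s\|_\cX+\|U_\s\|_{7/4}+\|\bar v\|_\cX\le C\ep .
\end{equation}
Moreover, $\cJ_{V_\s}\bar v\in L^2$.
\end{proposition}

\begin{proof}
{\em Existence.} By \eqref{korn}, inequality \eqref{st2} implies
\[
\|\nabla u_\s\|_2^2\le C\ep\,(1+\|\nabla u_\s\|_2)\|\nabla u_\s\|_2 .
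\]
Hence $|V_\s|+\|\nabla v_\s\|_2\le C\ep$. The same bound holds for Galerkin approximations built on fields of bounded support. Brouwer's theorem and local compactness then yield a steady state, as in \cite{G99}.

{\em Passage to the whole space.} Let $v_\s$ be any steady state. By interior regularity, $v_\s$ and its suitably normalized pressure $p_\s$ are smooth on $\{1\le|x|\le2\}$, and each of their $C^j$ norms there is at most $C_j\ep$. The flux of $v_\s$ through the unit sphere vanishes. So Bogovskii's operator \cite[Section III.3]{Gb} corrects $(1-\chi)v_\s$, inside this annulus, to a smooth solenoidal field $\bar v$. It solves
\begin{equation}\label{vbar}
-\cJ_{V_\s}\bar v+\bar v\cdot\nabla\bar v-\Delta\bar v+\nabla\bar p=f\qquad\text{in }\R^3,
\end{equation}
where $\bar p=(1-\chi)p_\s$, $f\in C_0^\infty(B_2)$ and $\|f\|_{H^4}\le C\ep$.

Test \eqref{st1} and \eqref{vbar} with the same solenoidal field, constant on $B_2$, and subtract. This gives
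\[
\int f\,dx=\omega_\s\times\int_{B_2}(\bar v-\rho v_\s)\,dx ,
\]
which expresses the absence of an external force. Fix $\eta\in C_0^\infty(B_2)$ with integral $1$, and put $\ell=\eta\int_{B_2}(\bar v-\rho v_\s)\,dx$. Then $f+\cJ_{V_\s}\ell+\Delta\ell$ has zero mean. It therefore equals $\Div G$ for some $G\in C_0^\infty(B_2)$ with $\|G\|_{H^4}\le C\ep$. We also have
\begin{equation}\label{ell}
|\nabla^j\PP\ell(x)|\le C_j\ep(1+|x|)^{-3-j}.
\end{equation}
By Lemma~\ref{lem-helix} with $V_0=V_\s$ and the contraction principle, there is $U_\s$ with
\[
U_\s=\mathcal S(G-\hat v\otimes\hat v),\qquad \hat v=U_\s+\PP\ell,\qquad \|U_\s\|_\cX+\|U_\s\|_{7/4}\le C\ep .
\]
The field $\hat v$ also solves \eqref{vbar}, with another pressure. From this equation, $\cJ_{V_\s}\hat v\in L^2\cap\dot H^{-1}$ and $\|\nabla\hat v\|_2^2=(f,\hat v)$. It remains to show that $\bar v=\hat v$.

{\em Energy inequality for $\bar v$.} Choose solenoidal fields $\phi_R$ of bounded support such that $\phi_R=\bar v$ in $B_R$ and $\nabla\phi_R\to\nabla\bar v$ in $L^2$. Test \eqref{st1} with $\psi_R=u_\s+\phi_R-\bar v$, and \eqref{vbar} with $\phi_R$. By skew-symmetry of the transport terms, for $R>2$,
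\[
(\M_\s b,u_\s)+2(Dv_\s,D\psi_R)=\int_{|x|>R}(\bar v-\phi_R)\cdot\M_\s\phi_R=(\nabla\bar v,\nabla\phi_R)-(f,\phi_R).
\]
Letting $R\to\infty$ and using \eqref{st2}, we obtain $\|\nabla\bar v\|_2^2\le(f,\bar v)$.

{\em Identification.} The equation for $\hat v$ holds in $\dot H^{-1}$ and can be tested with $\bar v$. We test the equation for $\bar v$ with $\Pi_R\hat v$ and let $R\to\infty$. The only term that needs care is
\[
(\bar v,\cJ_{V_\s}\Pi_R\hat v)=\big(\curl\bar v,\ \chi_R\mathsf A\cJ_{V_\s}\hat v+(\xi_\s\cdot\nabla\chi_R)\mathsf A\hat v\big).
\]
Since $\mathsf A\cJ_{V_\s}\hat v$ and $|x|^{-1}\mathsf A\hat v$ lie in $L^2$, it converges to the duality pairing of $\cJ_{V_\s}\hat v$ with $\bar v$. When we combine the two tested equations with the two energy relations, the terms containing $\cJ_{V_\s}$ cancel. What remains is
\[
\|\nabla(\bar v-\hat v)\|_2^2\le\big((\bar v-\hat v)\cdot\nabla(\bar v-\hat v),\hat v\big)\le C\|\hat v\|_3\|\nabla(\bar v-\hat v)\|_2^2 .
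\]
As $\|\hat v\|_3\le C\ep$, we conclude that $\bar v=\hat v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix a steady state and a weak solution. We move the origin of time to an instant after $t=1$ from which \eqref{energy} holds. Thus $b$ no longer depends on time. Note that $V$ is continuous, because $u$ is weakly continuous. Constants that may depend on the weak solution are denoted by $C_v$.

Let $\mathsf T(t,s)$ be the evolution operator of the equation $\Dt\phi=\Delta\phi$ in $\R^3$. It is $e^{(t-s)\Delta}$ followed by a rigid change of frame. Hence \eqref{heat1} and \eqref{heat2} hold with $\mathsf T(t,s)$ in place of $e^{\tau\Delta}$, where $\tau=t-s$, {\em with constants independent of $V$}.

We define the comparison flow $U=U_\s+z$ by
\begin{equation}\label{U}
\Dt U-\Delta U=\PP\Div\big[G+\ell\otimes z^\circ-(U+\PP\ell)\otimes(U+\PP\ell)\big],\qquad U(0)=U_\s+z_0 .
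\end{equation}
Here and below, $\phi^\circ$ is the value of a field $\phi$ at $x=0$, and $\phi'=\phi-\phi^\circ$. The initial value is
\[
z_0=e^{t_*\Delta}\big(u(0)-u_\s\big),
\]
with $t_*$ so large that $\|z_0\|_{H^4}\le\ep$. The two quantities to be controlled are
\[
Z(t)=\|\nabla z(t)\|_{W^{1,\infty}},\qquad Y(t)=V(t)-V_\s-z^\circ(t).
\]
The rigid field $Y$ is the excess velocity of the body relative to the surrounding stream. Its angular velocity is $\omega_Y=\omega-\omega_\s$.

\begin{lemma}\label{lem-z}
Problem \eqref{U} has a global solution with
\begin{equation}\label{Ubound}
\|z(t)\|_{H^4}+Z(t)+\|U(t)-\mathsf T(t,0)U(0)\|_{7/4}\le C\ep .
\end{equation}
It satisfies
\begin{align}
Z(t)&\le C\ep(1+t)^{-5/4}+C\ep\int_0^tk(t-s)\,(Z+|Y|)(s)\,ds,\label{gain}\\
\|z(t)\|_\infty&\le C\ep(1+t)^{-3/4}+C\ep\int_0^t(1+t-s)^{-3/4}(Z+|Y|)(s)\,ds,\label{zinf}
\end{align}
and
\begin{equation}\label{acc}
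\|\partial_tz+\omega\times z\|_{L^\infty(B_2)}\le C(Z+\ep|Y|).
\end{equation}
\end{lemma}

\begin{proof}
The product maps $H^4\times H^4$ into $H^4\cap L^1$, and the function of $\tau$ in \eqref{heat1} is integrable. So the integral form of \eqref{U} is a contraction on a ball of radius $C\ep$ in $C_b([0,\infty);H^4)$. This proves existence and \eqref{Ubound}.

Now subtract \eqref{Us} from \eqref{U}, and use
\[
\cJ_{V-V_\s}U_\s=\PP\cJ_Y(\bar v-\ell)+\PP\Div\big((\bar v-\ell)\otimes z^\circ\big),\qquad \Div(z^\circ\otimes\bar v)=0 .
\]
The terms that are linear in $z^\circ$ cancel, and we find
\begin{equation}\label{z}
\Dt z-\Delta z=F:=\PP\cJ_Y(\bar v-\ell)-\PP\Div\big(z\otimes z+\bar v\otimes z'+z'\otimes\bar v\big).
\end{equation}
Thus $F=\PP(\Div N+N_0)$, where
\[
N=(\bar v-\ell)\otimes Y-z\otimes z-\bar v\otimes z'-z'\otimes\bar v,\qquad N_0=-\omega_Y\times(\bar v-\ell).
\]
We have $|z'(x)|\le|x|Z$. The Gagliardo--Nirenberg inequality gives
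\[
\|z\otimes z\|_6\le C\|z\|_2\|\nabla z\|_\infty\le C\ep Z .
\]
Together with \eqref{stbound} and \eqref{Ubound}, these bounds yield
\[
\|N\|_{W^{2,6}}+\|N_0\|_{H^4}\le C\ep(Z+|Y|).
\]
This is where the weight in the norm of $\cX$ is used. Duhamel's formula for \eqref{z}, which holds in $L^6$, and \eqref{heat2} now give \eqref{gain} and \eqref{zinf}.

Finally, $\partial_tz+\omega\times z=V\cdot\nabla z+\Delta z+F$. Here $\|F\|_\infty\le C\ep(Z+|Y|)$. Since $|V|\le C\ep+|Y|$ and $Z\le C\ep$, we also have
\begin{equation}\label{VZ}
|V|Z\le C(Z+\ep|Y|).
\end{equation}
This proves \eqref{acc}.
\end{proof}

Next we fit the comparison flow to the body. For a solenoidal field $\phi$ of class $C^1$ on $\R^3$, let $\mathsf P\phi(x)=\int_0^1\theta\,\phi(\theta x)\times x\,d\theta$, so that $\curl\mathsf P\phi=\phi$. Define
\[
E\phi=\phi-\curl(\chi\mathsf P\phi')=\phi-\chi\phi'-\nabla\chi\times\mathsf P\phi' .
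\]
This field is solenoidal. It equals the constant $\phi^\circ$ in $B_1$, and it equals $\phi$ outside $B_2$. We set
\[
\tilde z=Ez,\qquad \tilde v=v_\s+\tilde z,\qquad w=v-\tilde v .
\]
Then $w\in\cV$ for almost every $t$, and $w=Y$ on $\B$. In particular $|Y|\le C\|\nabla w\|_2$, by \eqref{korn}.

The field $\tilde u=u_\s+\tilde z$ is admissible on bounded time intervals. Indeed, outside $B_2$ it equals $U+\PP\ell$, and there $\Dt\tilde u\in L^2$ by \eqref{U} and \eqref{ell}. We define the residual
\[
\mathscr R(\phi)=(\M\tilde v,\phi)_\rho+2(D\tilde v,D\phi),\qquad\phi\in\cV .
\]
By Lemma~\ref{lem-test}, every admissible $\phi$ satisfies
\begin{equation}\label{w}
\big[(w,\phi)_\rho\big]_s^t=\int_s^t\big\{(w,\M\phi)_\rho-2(Dw,D\phi)-\mathscr R(\phi)\big\}.
\end{equation}

\begin{lemma}\label{lem-res}
For almost every $t$ and all $\phi\in\cV$,
\begin{equation}\label{res}
\big|\mathscr R(\phi)+(w\cdot\nabla\phi,\bar v+z)\big|\le C\big(Z+\ep\|\nabla w\|_2\big)\|\phi\|_{H^1(B_2)} .
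\end{equation}
Moreover, for $s=0$ and almost every $s>0$, and for all $t>s$,
\begin{equation}\label{rel}
\big[\|w\|_\rho^2\big]_s^t+\int_s^t\|\nabla w\|_2^2\le C\int_s^tZ^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $v-V=(v_\s-V_\s)+\tilde z'-Y+w$. The steady equation reads $(\M_\s v_\s,\phi)_\rho+2(Dv_\s,D\phi)=0$, and it extends to all $\phi\in\cV$ because $\cJ_{V_\s}\bar v\in L^2$. Therefore
\[
\mathscr R(\phi)=(\mathsf r,\phi)_\rho+2(D\tilde z,D\phi)+(w\cdot\nabla\tilde v,\phi)_\rho,
\]
where
\[
\mathsf r=\partial_t\tilde z+\omega\times\tilde z+(v_\s-V_\s+\tilde z'-Y)\cdot\nabla\tilde z+(\tilde z'-Y)\cdot\nabla v_\s+\omega_Y\times v_\s .
\]
Let $\bar{\mathsf r}$ be the same expression with $z,\bar v$ in place of $\tilde z,v_\s$. Equation \eqref{z} says precisely that
\[
0=(\bar{\mathsf r},\phi)+2(Dz,D\phi)+(\cJ_Y\ell,\phi).
\]
We subtract this identity from the formula for $\mathscr R(\phi)$. We also use $(w\cdot\nabla(\bar v+z),\phi)=-(w\cdot\nabla\phi,\bar v+z)$. Outside $B_2$ all integrands cancel, and so
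\begin{multline*}
\mathscr R(\phi)+(w\cdot\nabla\phi,\bar v+z)=\int_{B_2}\Big\{(\rho\,\mathsf r-\bar{\mathsf r}-\cJ_Y\ell)\cdot\phi+2D(\tilde z-z):D\phi\\
+\big(\rho\,w\cdot\nabla\tilde v-w\cdot\nabla(\bar v+z)\big)\cdot\phi\Big\}.
\end{multline*}

The fields $z'$, $\tilde z'$ and $\tilde z-z$ are bounded by $CZ$ in $C^1(\overline{B_2})$. Since
\[
\partial_tz'=(\partial_tz+\omega\times z)'-\omega\times z',
\]
it follows from \eqref{acc}, \eqref{VZ} and the formula for $E$ that \eqref{acc} holds for $\tilde z$ too. Using \eqref{stbound}, $\|\nabla v_\s\|_2\le C\ep$ and $Z\le C\ep$, we obtain
\[
\|\mathsf r\|_{L^2(B_2)}+\|\bar{\mathsf r}\|_{L^2(B_2)}+\|\cJ_Y\ell\|_2\le C(Z+\ep|Y|).
\]
The terms containing $w$ are at most $C\ep\|w\|_{L^4(B_2)}\|\phi\|_{L^4(B_2)}$. With \eqref{korn}, this proves \eqref{res}.

For the energy we write $\frac12\|w\|_\rho^2=\frac12\|u\|_\rho^2-(w,\tilde u)_\rho-\frac12\|\tilde u\|_\rho^2$. We apply \eqref{energy}, \eqref{w} and \eqref{product} to the three terms, respectively. The result is
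\[
\tfrac12\big[\|w\|_\rho^2\big]_s^t+\int_s^t\|\nabla w\|_2^2\le-\int_s^t\mathscr R(w).
\]
By \eqref{res} and $\|\bar v+z\|_3\le C\ep$, we have $|\mathscr R(w)|\le C\ep\|\nabla w\|_2^2+CZ\|\nabla w\|_2$. For small $\ep_0$ this gives \eqref{rel}.
\end{proof}

The two lemmas combine into a global bound. Put
\[
g=Z+\|\nabla w\|_2 .
\]
Since $k\in L^1(0,\infty)$, estimate \eqref{gain} implies $\|Z\|_{L^2(0,t)}\le C\ep+C\ep\|g\|_{L^2(0,t)}$. We insert this in \eqref{rel} with $s=0$. For small $\ep_0$ we get
\begin{equation}\label{global}
\sup_{t\ge0}\|w(t)\|_2^2+\int_0^\infty g^2\,dt\le C\big(1+\|w(0)\|_2^2\big).
\end{equation}
No smallness of $w(0)$ was needed. In particular, $\|v(t)\|_2+|V(t)|\le C_v$ for all $t$.

To obtain decay we estimate the low frequencies of $w$. Define the finite, non-decreasing function
\[
\mu(t)=1+\int_0^tg\,ds+\sup_{\sigma\le t}\,(1+\sigma)^{-1/2}\int_0^\sigma\|w\|_2\,ds,
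\]
and fix $K=(8\|\rho\|_\infty)^{1/2}$.

\begin{lemma}\label{lem-low}
For almost every $t>0$,
\begin{equation}\label{split}
\|w(t)\|_2^2\le K^{-2}(1+t)\|\nabla w(t)\|_2^2+C_v(1+t)^{-3/2}\mu(t)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=K(1+t)^{-1/2}$. Let $\Psi\in L^2_\sigma$ have norm $1$ and Fourier transform supported in the ball of radius $\kappa$. By Plancherel's theorem it suffices to show that
\begin{equation}\label{low}
|(w(t),\Psi)|\le C_v\kappa^{3/2}\mu(t).
\end{equation}
Let $\Phi$ solve the backward problem $\Dt\Phi+\Delta\Phi=0$ on $[0,t]$ with $\Phi(t)=\Psi$. Up to a rigid change of frame, $\Phi(s)=e^{(t-s)\Delta}\Psi$. So its Fourier support lies in the same ball, $\|\Phi\|_2\le1$, and $\|\nabla^j\Phi\|_\infty\le C_j\kappa^{3/2+j}$.

The field $\phi=E\Phi$ is admissible and equals $\Phi$ outside $B_2$. Since $V$ is bounded, $\Phi$, $\phi$ and their first derivatives in space and time are at most $C_v\kappa^{3/2}$ in $B_2$. We use $\phi$ in \eqref{w}. As $(w,\Dt\Phi)=2(Dw,D\Phi)$, we have
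\begin{align*}
|(w,\M\phi)_\rho-2(Dw,D\phi)|&\le|(w,v\cdot\nabla\Phi)|+C_v\kappa^{3/2}\|w\|_{H^1(B_2)}\\
&\le C_v\kappa^{3/2}\big(\kappa\|w\|_2+g\big).
\end{align*}
By \eqref{res} and $\|\bar v+z\|_2\le C$, the same bound holds for $|\mathscr R(\phi)|$.

At the endpoints of $[0,t]$, the quantities $(w,\phi)_\rho$ and $(w,\Phi)$ differ by at most $C_v\kappa^{3/2}$. Finally,
\[
w(0)=(1-e^{t_*\Delta})\big(u(0)-u_\s\big)+(z_0-Ez_0),
\]
and the last term is supported in $B_2$. Hence $|(w(0),\Phi(0))|\le C_v(\kappa^2+\kappa^{3/2})$. These estimates give \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply \eqref{rel} by $2(1+s)$, integrate over $s\in(0,t)$, and add \eqref{rel} with $s=0$. This gives
\begin{multline}\label{wei}
(1+t)^2\|w(t)\|_\rho^2+\int_0^t(1+s)^2\|\nabla w\|_2^2\,ds\\
\le\|w(0)\|_\rho^2+2\int_0^t(1+s)\|w\|_\rho^2\,ds+C\int_0^t(1+s)^2Z^2\,ds .
\end{multline}
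Next, multiply \eqref{gain} by $1+t=(1+s)+(t-s)$, and note that $\tau k(\tau)\le C(1+\tau)^{-1/4}$. Young's inequality yields
\[
\int_0^t(1+s)^2Z^2\,ds\le C\ep^2\int_0^t(1+s)^2g^2\,ds+C(1+t)^{1/2}\mu(t)^2 .
\]
We insert this estimate and \eqref{split} in \eqref{wei}. By the choice of $K$, and after a last reduction of $\ep_0$, the dissipation terms on the right are absorbed. The constants involved in this absorption do not depend on the solution. We arrive at
\begin{equation}\label{final}
(1+t)^2\|w(t)\|_2^2+\int_0^t\big\{(1+s)^2g^2+(1+s)\|w\|_2^2\big\}\,ds\le C_v(1+t)^{1/2}\mu(t)^2 .
\end{equation}

Let $1\le S\le\sigma\le\min\{2S,t\}$. By \eqref{final} at time $\sigma$ and the Cauchy--Schwarz inequality,
\[
\int_S^\sigma g\,ds\le C_vS^{-1/4}\mu(t),\qquad\int_S^\sigma\|w\|_2\,ds\le C_vS^{1/4}\mu(t).
\]
Given $T\ge1$, we sum these bounds over $S=T,2T,4T,\dots$ and obtain
\[
\mu(t)\le\mu(T)+C_vT^{-1/4}\mu(t)\qquad(t\ge T).
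\]
Choosing $T$ large shows that $\mu$ is bounded. Consequently, for $t\ge1$,
\begin{equation}\label{rates}
\|w(t)\|_2+\|g\|_{L^2(t/2,t)}\le C_vt^{-3/4},\qquad\int_t^\infty g\,ds\le C_vt^{-1/4}.
\end{equation}

Now split the integral in \eqref{zinf} at $s=t/2$. On the first half we use $g\in L^1(0,\infty)$. On the second half we use the Cauchy--Schwarz inequality and \eqref{rates}. We find $\|z(t)\|_\infty\le C_vt^{-3/4}$. Recall that
\[
v-v_\s=w+Ez,\qquad V-V_\s=Y+z^\circ,\qquad |\omega-\omega_\s|\le|Y|\le C\min\{\|w\|_2,g\}.
\]
Thus \eqref{conv2} and \eqref{conv3} follow.

To prove \eqref{conv1}, observe that $\mathsf T(t,0)U(0)\to0$ in $H^4$. The difference $z(t)-\mathsf T(t,0)U(0)$ is bounded in $L^{7/4}$, by \eqref{stbound} and \eqref{Ubound}, and it tends to zero in $L^\infty$. Hence $z(t)\to0$ in $L^2$, and \eqref{conv1} follows. Together with Lemma~\ref{lem-ex}, this proves item 2.

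The existence and the bounds in item 1 are contained in Proposition~\ref{prop-steady}. By that proposition, every steady state has finite energy. It is therefore a time-independent weak solution for the constant stroke $v_*^\infty$. By \eqref{conv1} it coincides with $v_\s$.

Finally, \eqref{path} gives
\[
\frac d{dt}\big(Qe^{-t\widehat\omega_\s}\big)=Q\,(\widehat\omega-\widehat\omega_\s)\,e^{-t\widehat\omega_\s}.
\]
By \eqref{conv3}, $Qe^{-t\widehat\omega_\s}=Q_\infty+O(t^{-1/4})$ for some $Q_\infty\in SO(3)$. Then $\dot X=Q_\infty e^{t\widehat\omega_\s}\xi_\s+O(t^{-1/4})$, and integration proves item 3.
\end{proof}

\end{document}
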